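# Equality in the Lyapunov–degree inequality is Hermitian or thin

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eskin, Kontsevich, Möller and Zorich bounded sums of Lyapunov exponents of a flat bundle on a curve from below by degrees of holomorphic subbundles. We sharpen this bound to an exact formula, valid on quasi-projective manifolds of every dimension, and give a criterion for equality. We then show that equality forces each simple factor of the monodromy either to come from a holomorphic map to a Hermitian symmetric domain, or to be discrete of infinite covolume. This proves one direction of their conjectured link with thin monodromy, for arbitrary monodromy groups. We show that the other direction is false.

## 1. Introduction

### 1.1. Previous results

Consider a local system on a hyperbolic curve $X=\bar X\setminus D$ whose cusp monodromies have eigenvalues of modulus one. The main theorem of [EKMZ] says that a rank $k$ holomorphic subbundle $E$ of the Deligne extension satisfies
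$$\lambda_1+\dots+\lambda_k\ \ge\ \frac{2\deg_{\rm par}E}{2g(\bar X)-2+|D|}.\tag{1}$$
Its authors conjectured that equality is related to thinness of the monodromy. The best results known to us are the following.

* Deroin and Dujardin [DeD] computed the defect in (1) for complex projective structures.
* Daniel and Deroin [DaD] proved the inequality, a formula for the defect and a criterion for equality on *compact* Kähler manifolds. They left the noncompact case open.
* Costantini [C] added a nonnegative error term to (1). He proved that the result is exact when the curve is compact and the $k$-th exterior power is irreducible.
* Filip [F] proved equality for the seven thin Calabi–Yau families and for infinitely many other hypergeometric systems.
* Yu and Zhang [YZ, Theorems 1.1–1.3] proved a defect formula for irreducible systems on punctured curves. They deduced that, under equality, either the monodromy is not a lattice or the developing map is transverse to a compact orbit. They identified the second alternative with a map to a symmetric domain under three assumptions: the group is simple and Hermitian, the highest weight is a multiple of a cominuscule weight, and the map is flag-valued. They excluded this alternative in several further cases, including the seven arithmetic Calabi–Yau families.

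### 1.2. Setting

Let $X=\bar X\setminus D$, where $\bar X$ is a compact connected Kähler $n$-fold and $D=\bigcup D_j$ is a simple normal crossing divisor, possibly empty. Let $\omega$ be a Kähler metric on $X$ with Ricci curvature bounded below. We assume it has *Poincaré type*: near $D$ it is quasi-isometric to a product of hyperbolic cusps and Euclidean discs. Such metrics always exist, and the hyperbolic metric of a curve is one.

Let $m$ be the normalized volume. Let $B_t$ be Brownian motion with generator $\frac12\Delta$ on the universal cover $\tilde X$, and let $P_t$ be its semigroup, acting on functions and on measures.

Let $\rho:\pi_1X\to GL(V)$ be any complex representation whose monodromies around the $D_j$ have eigenvalues of modulus one. Write $\Gamma$ for its image and $\lambda_1\ge\lambda_2\ge\cdots$ for its Lyapunov exponents along $B_t$ (see §2). Let $E$ be a saturated coherent subsheaf of rank $k$ of the Deligne extension, with the induced parabolic structure. Put
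$$d(E)=\pi n\,\frac{\int_Xc_1^{\rm par}(E)\wedge\omega^{n-1}}{\int_X\omega^n},$$
where $c_1^{\rm par}(E)$ is represented by a smooth form on $\bar X$. On a curve of curvature $-4$, the $\lambda_i$ are the exponents in (1) and $d(E)$ is its right side.

Let $\varphi$ be the natural map from $\det E$ to the flat bundle with fibre $\Lambda^kV$. Let $W\subset\Lambda^kV$ be the subrepresentation spanned by its values on $\tilde X$. Let $f=[\varphi]:\tilde X\dashrightarrow\mathbb P(W)$ be the developing map. We say that $f$ *omits the hyperplane* $\ker\xi$ if $\xi\circ\varphi$ has no zero.

For a nonzero linear map $A$ from $W$ to a Hermitian space, define a positive measure on $\tilde X$ by
$$\theta_A=\tfrac12\Delta\log|A\varphi(e)|,\qquad e\text{ a local holomorphic frame of }\det E.$$
For a covector $\xi$, the measure $\theta_\xi$ is $\pi$ times the volume measure of the divisor $\{\xi\circ\varphi=0\}$. This divisor is the "bad locus" of [EKMZ].

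Fix $o\in\tilde X$ with $\varphi(o)\ne0$ and a Hermitian norm on $W$, and put $\theta=\theta_{\rm id}$. The *Nevanlinna characteristic* of $f$ is
$$T(t)=\int_0^tP_s\theta(o)\,ds.$$

### 1.3. Results

Write $\lambda_1(W)$ for the top exponent of $W$.

**Theorem A.** *The limit $\delta=\lim_{t\to\infty}T(t)/t$ exists, and*
$$\lambda_1+\dots+\lambda_k\ \ge\ \lambda_1(W)\ =\ d(E)+\delta\ \ge\ d(E)+\int_X\min_{\xi\in W^*\setminus0}P_1\theta_\xi\,dm.$$
*The last integral is positive unless $f$ omits a hyperplane.*

A linear or projective group is *proximal* if some rank one operator $w\otimes\xi$ is a limit of scalar multiples of its matrices. The classes $[\xi]$ that arise in this way form its *limit set* $\Lambda$.

**Theorem B.** *Suppose that $W$ is strongly irreducible. The following are equivalent:*

1. $\lambda_1(W)=d(E)$;
2. *$\Gamma$ is proximal on $W$, and $f$ omits at least one hyperplane;*
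3. *$T$ is bounded.*

*In particular, the equality $\lambda_1(W)=d(E)$ does not depend on $\omega$.*

For the main result, pass to a finite cover so that the Zariski closure of $\Gamma$ is connected. This changes neither exponents nor normalized degrees. Let $Q$ be any irreducible quotient of $W$ with $\dim Q>1$.

The Zariski closure of the monodromy in $PGL(Q)$ is a product $\prod\mathbf G_i$ of simple adjoint groups. Correspondingly $Q=\bigotimes Q_i$, and the closed orbit in $\mathbb P(Q)$ is a product of flag varieties $Y=\prod Y_i$. Let $\Gamma_i\subset\mathbf G_i$ be the projection of the monodromy, and $G_i$ its real Zariski closure.

**Theorem C.** *Suppose that $\lambda_1+\dots+\lambda_k=d(E)$. Then $\Gamma$ is proximal on $Q$, and the induced map $\tilde X\dashrightarrow\mathbb P(Q)$ is holomorphic with values in $Y$. Each component $f_i:\tilde X\to Y_i$ satisfies at least one of the following.*

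* **(H)** *$G_i$ is a real form of Hermitian type, $Y_i$ is its compact dual, and $f_i$ takes values in a Borel-embedded symmetric domain of $G_i$.*
* **(T)** *$\Gamma_i$ is discrete and of infinite covolume in $G_i$. Its limit set is nowhere dense in that of $G_i$. It acts properly discontinuously on an open subset of $Y_i$ containing $f_i(\tilde X)$.*

*If $d(E)>0$, every irreducible quotient of $W$ has dimension greater than one.*

Both alternatives occur: (H) in the Kontsevich–Forni formula for weight one, and (T) in [F].

**Corollary 1.** *Let $\Gamma$ be Zariski dense in a connected semisimple real Lie group $G\subset GL(V)$. Suppose that its closure has finite covolume, as happens when $\Gamma$ is arithmetic or dense. If $\lambda_1+\dots+\lambda_k=d(E)>0$, then every factor satisfies (H). In particular:*

* *equality is impossible if $G$ has no Hermitian factor;*
* *for the standard representation of $G=Sp_{2g}(\mathbb R)$, it requires $k=g$ and $E$ to be the Hodge bundle of a polarized weight one variation.*

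The next result concerns the two-parameter family of rank four hypergeometric systems in [EKMZ, §6.5]. Experiments of Fougeron [Fo] suggested that equality occurs at rational parameters.

**Corollary 2.** *In the triangle $0<\mu_1<\mu_2<\frac12$, the set where $\lambda_1+\lambda_2=2(\mu_1+\mu_2)$ consists of rational points and is locally finite.*

This set is infinite by [F].

**Corollary 3.** *There are integral hypergeometric local systems with thin monodromy for which (1) is strict for every nonzero proper subbundle.*

**What is new.** For $n\ge2$ and $D\neq\emptyset$, even the inequality in Theorem A is new to our knowledge. On curves and compact manifolds its identity is a variant of the known formulas, with no irreducibility or semisimplicity hypothesis. Theorem B adds the boundedness of $T$, the necessity of proximality, and the sufficiency of a single omitted hyperplane for proximal groups. The last point was suggested in [EKMZ, §6.5].

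Theorem C is new already for compact curves. It needs none of the three assumptions of [YZ, Theorem 1.3], and it gives discreteness as well as the failure to be a lattice. We do not classify the discrete groups that attain equality.

## 2. Analytic preparation

The manifold $X$ is complete and has finite volume. We use the following standard consequences of this and of the Ricci bound.

* **(F1)** Brownian motion does not explode, and $\sup_{t\le1}\operatorname{dist}(B_0,B_t)$ has Gaussian tails, uniformly in $B_0$ [DaD, §1]. Hence $\operatorname{dist}(B_0,B_t)/t$ is bounded in $L^2$ for $t\ge1$.
* **(F2)** Stationary Brownian motion on $X$ is reversible and ergodic, and $P_tg(o)\to\int g\,dm$ for every $g\in L^1(m)$. Indeed, $P_tg$ converges in $L^1$ by the spectral theorem, and the time one heat kernel of $X$ based at $o$ is bounded [LY].
* **(F3)** There is a smooth function $b\ge\operatorname{dist}(o,\cdot)$ on $\tilde X$ with bounded gradient and Laplacian. Nonnegative solutions of $\frac12\Delta h=h$ on $\tilde X$ satisfy $|\nabla h|\le Ch$ [SY, Ch. I].

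A *Lipschitz metric* on a representation $W$ is an equivariant smooth family of Hermitian norms $|\cdot|_x$, $x\in\tilde X$, such that
$$|w|_x\le e^{C\operatorname{dist}(x,y)}|w|_y.$$
Such metrics pass to subrepresentations, quotients and exterior powers.

The Lyapunov exponents are the growth rates of $|w|_{B_t}$ given by Oseledets' theorem. By recurrence they do not depend on the metric. In curvature $-4$, a Brownian path stays within $o(t)$ of a unit speed geodesic ray with uniformly distributed direction. So on curves these are the exponents of [EKMZ].

**Lemma 1.** *Let $u$ be locally the sum of a smooth and a subharmonic function on $\tilde X$. Suppose that $\frac12\Delta u=\kappa+\theta$, with $\kappa$ smooth and bounded and $\theta$ a positive measure, and that $u\le C(1+\operatorname{dist}(o,\cdot))$. If $u(x)>-\infty$, then*
$$P_tu(x)-u(x)=\int_0^tP_s(\kappa+\theta)(x)\,ds.$$

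*Proof.* Dynkin's formula holds for the function $b$ of (F3). It therefore suffices to treat $v=Cb+C'-u$. We have $\frac12\Delta v=g-\theta$ with $g$ bounded. Choose $C'$ so that $v\ge\sup|g|$.

Let $\tau_j$ be the exit times from a smooth exhaustion of $\tilde X$. Dynkin's formula holds for $v$ at time $t\wedge\tau_j$. Fatou's lemma then gives $P_tv\le v+t\sup|g|$. By monotone and dominated convergence, the formula passes to the limit provided that
$$\mathbb E_x[v(B_{\tau_j});\ \tau_j\le t]\to0.$$

This quantity is at most $e^th_j(x)$, where $h_j(x)=\mathbb E_x[e^{-\tau_j}v(B_{\tau_j})]$. Since $\frac12\Delta v\le v$, the $h_j$ decrease to a solution $h$ of $\frac12\Delta h=h$ with $0\le h\le v$. By (F3), $h$ grows at most exponentially, so $P_sh=e^sh$ by (F1). Thus $e^sh(x)\le v(x)+s\sup|g|$ for all $s$, and $h(x)=0$. ∎

The next lemma is a Brownian version of a theorem of Furstenberg and Kifer [FK].

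**Lemma 2.** *Let $W\ne0$ have a Lipschitz metric. There is a proper subrepresentation $W'$ such that, for every $w\notin W'$ and every starting point, $t^{-1}\log|w|_{B_t}\to\lambda_1(W)$ almost surely.*

*Proof.* By Oseledets' theorem there is a random proper subspace $S$ outside which the growth rate is $\lambda_1(W)$, and on which it is smaller. This holds for every starting point, because $B_1$ has a density. The subspace $S$ is unchanged by a time shift. Hence $h(x,w)=\mathbb P_x(w\in S)$ is harmonic in $x$.

Let $W'=\{w:h(\cdot,w)\equiv1\}$. It is a subrepresentation contained in $S$ almost surely, so it is proper. The function $h(x,\cdot)$ descends to $\mathbb P(W/W')$, where it is upper semicontinuous by Fatou's lemma. Let $M(x)$ be its maximum.

The function $M$ is bounded, continuous and $\pi_1X$-invariant, and $M\le P_tM$. Integrating over $X$ gives $M=P_tM$, so $M$ is constant. Choose $w_0\notin W'$ attaining the maximum at some point. The maximum principle gives $h(\cdot,w_0)\equiv M$.

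By Lévy's zero–one law, $h(B_t,w_0)\to1_{\{w_0\in S\}}$. So $M\in\{0,1\}$, and $w_0\notin W'$ forces $M=0$. ∎

**Definition.** Let $W\ne0$ have a Lipschitz metric. A *line in $W$* is a Hermitian holomorphic line bundle $(L,\|\cdot\|)$ on $X$, with a holomorphic map $\varphi$ to the flat bundle of $W$, such that:

* the function $\kappa=-\frac12\Delta\log\|e\|$ is bounded, where $e$ is a local holomorphic frame;
* the pointwise norm $|\varphi|$ is bounded;
* the values of $\varphi$ on $\tilde X$ span $W$.

Its degree is $d(L)=\int\kappa\,dm$. The line is *tight* if $\log|\varphi|\in L^1(m)$, and *extremal* if $d(L)=\lambda_1(W)$. We define $f$, $\theta_A$ and $T$ as in §1.2.

Lines pull back to finite covers and project to nonzero quotients of $W$, with unchanged degree. Our statements about lines use only that the base is complete Kähler, of finite volume, with Ricci curvature bounded below. They therefore apply on finite covers.

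**Lemma 3.** *In the setting of §1.2, $V$ has a Lipschitz metric. The bundle $L=\det E|_X$ has a metric making it a tight line in $W$ with $d(L)=d(E)$.*

*Proof.* **The metric on $V$.** Near a point of $D$, choose coordinates with $D=\{q_1\cdots q_l=0\}$. For $j\le l$ write $q_j=e^{2\pi iz_j}$, with $z_j=x_j+iy_j$ and $y_j\ge1$.

Write the local monodromies as $\exp(2\pi iS_j+N_j)$. Here all $S_j,N_j$ commute, the $N_j$ are nilpotent, and the $S_j$ are semisimple with eigenvalues in $[0,1)$. Fix a norm making the $S_j$ self-adjoint, and put
$$|v|_z^2=\sum_{a\in\mathbb Z_{\ge0}^l}y^{2a}\,|N^ae^{-x\cdot N}v|^2.$$
This finite sum is equivariant, and $|N_jv|_z\le|v|_z/y_j$. The derivatives of $\log|v|_z$ in $x_j$ and $y_j$ are therefore $O(1/y_j)$. This is the Lipschitz condition.

Two such local norms are mutually bounded near any common point of their charts. Indeed, for branches of $D$ through that point, $z_j$ changes by a bounded amount, and the other $z_j$ stay bounded. Gluing with a smooth partition of unity on $\bar X$ gives a Lipschitz metric.

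**The metric on $L$.** Let $v_p$ be a joint eigenbasis of the $S_j$. The sections $e^{z\cdot(2\pi iS+N)}v_p$ frame the Deligne extension. Let $e$ be a local frame of $\det E$ on $\bar X$. Let $F_I$ be the holomorphic coordinates of $\varphi(e)$ in the induced frame of the exterior power, and $\alpha_I\in\mathbb R^l$ the corresponding sums of eigenvalues. Since $e^{\pm iy\cdot N}$ is polynomial in $y$,
$$\log|\varphi(e)|=\max_I\Big(\log|F_I|+\sum_j\alpha_{I,j}\log|q_j|\Big)+O(\log(2+|y|)).\tag{2}$$

Put $a_j=\min_I(\operatorname{ord}_{q_j}F_I+\alpha_{I,j})$. This is the sum of the parabolic weights of $E$ along $D_j$, as one sees from a frame of $E$ adapted to its filtration at a generic point of $D_j$. So $c_1^{\rm par}(E)=c_1(E)+\sum a_j[D_j]$.

Choose smooth metrics on $\det E$ and on each $\mathcal O(D_j)$, with the canonical sections satisfying $\log|\sigma_j|<-1$. Set
$$\|e\|=|e|_{\rm smooth}\prod_j|\sigma_j|^{a_j}(-\log|\sigma_j|)^M.$$
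By (2), $|\varphi|$ is bounded for large $M$. The function $\log(-\log|\sigma_j|)$ has bounded gradient and Laplacian for $\omega$. Its Laplacian has integral zero, by completeness and finiteness of the volume. Hence $\kappa$ is bounded and $d(L)=d(E)$.

**Tightness.** Consider the part of a chart where $y_j$ is the largest of $y_1,\dots,y_l$. Choose $I$ attaining $a_j$. Let $F$ be $F_I$ divided by the largest possible power of $q_j$. Then
$$\log|\varphi|\ge\log|F|-C\sum_{i\ne j}y_i-C\log(2+y_j).$$

Expand $F$ in $q_1,\dots,q_l$. Let $c\,q^\beta$ be the lexicographically first nonzero term, with $q_j$ ordered first. Then $\beta_j=0$, and $c$ is holomorphic in the remaining coordinates. Jensen's inequality, applied one variable at a time, shows that the mean of $\log|F|$ over $x_1,\dots,x_l$ is at least $\log|c\,q^\beta|$.

The volume form is comparable to $\prod y_i^{-2}dx_i\,dy_i$ times Lebesgue measure in the remaining coordinates. The functions $\log|c|$ and $\log(2+y_j)$ are integrable. So is $y_i$ for $i\ne j$ on our region, because
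$$\iint_{1\le y_i\le y_j}y_i^{-1}y_j^{-2}\,dy_i\,dy_j<\infty.\qquad∎$$

## 3. Proof of Theorem A

For a line and $x,y\in\tilde X$, write $|\varphi(y)|_x=|\varphi(e)|_x/\|e\|$, where $0\ne e\in L_y$. Put $u(y)=\log|\varphi(y)|_o$. We use $|\cdot|_o$ as the fixed norm on $W$. By Lemma 1, another choice changes $T$ by a bounded amount. Then $\frac12\Delta u=\kappa+\theta$.

**Proposition 4.** *Every line satisfies*
$$\frac{T(t)}t=\lambda_1(W)-d(L)+\frac{P_t(\log|\varphi|)(o)}t+o(1).$$
*Consequently $d(L)\le\lambda_1(W)$, and an extremal line has $T(t)=o(t)$.*

*Proof.* Put $\ell(x,y)=\log\big(|\varphi(y)|_x/|\varphi(y)|_y\big)$. This function is invariant under the diagonal action of $\pi_1X$, uniformly Lipschitz in $x$, and zero for $x=y$. We have $u=\ell(o,\cdot)+\log|\varphi|$. So Lemma 1 applies and gives
$$T(t)=\mathbb E_o\,\ell(o,B_t)+P_t(\log|\varphi|)(o)-u(o)-\int_0^tP_s\kappa(o)\,ds.$$
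The last integral is $t\,d(L)+o(t)$ by (F2).

Since $\varphi$ spans $W$, its value at almost every point lies outside the subspace $W'$ of Lemma 2. For stationary Brownian motion, therefore, $\ell(B_t,B_0)/t\to\lambda_1(W)$ almost surely. By reversibility, $\ell(B_0,B_t)/t\to\lambda_1(W)$ in probability.

Now start the motion at $o$. The law of $B_1$ is absolutely continuous, and $|\ell(o,B_t)-\ell(B_1,B_t)|\le C\operatorname{dist}(o,B_1)$. Hence $\ell(o,B_t)/t\to\lambda_1(W)$ in probability, and in mean by (F1). This proves the formula. The consequences follow because $T\ge0$ and $|\varphi|$ is bounded. ∎

*Proof of Theorem A.* We have $\lambda_1(W)\le\lambda_1(\Lambda^kV)=\lambda_1+\dots+\lambda_k$. The line of Lemma 3 is tight. So Proposition 4 and (F2) give $T(t)/t\to\lambda_1(W)-d(E)$.

If $A_j\to A\ne0$, then $A\varphi\not\equiv0$. The plurisubharmonic functions $\log|A_j\varphi(e)|$ then converge in $L^1_{\rm loc}$ to $\log|A\varphi(e)|$. Thus
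$$\theta_{A_j}\to\theta_A\quad\text{weakly}.\tag{3}$$
It follows that $P_1\theta_\xi(x)$ is lower semicontinuous in $(x,[\xi])$. Its minimum $\varepsilon(x)$ over $[\xi]$ is attained and defines a measurable function on $X$. Since the heat kernel is positive, $\varepsilon>0$ everywhere unless $f$ omits a hyperplane.

The mean of $\log|\xi(w)|$ over unit covectors is $\log|w|$ plus a constant. Hence $\theta$ is the mean of the $\theta_\xi$, and $P_1\theta\ge\varepsilon$. Therefore $T(t+1)\ge\int_0^tP_s\varepsilon(o)\,ds$. Applying (F2) to truncations of $\varepsilon$ gives $\delta\ge\int\varepsilon\,dm$. ∎

## 4. Proof of Theorem B

Let $\mathcal K\subset\tilde X$ be the union of the $\pi_1X$-translates of the closed unit ball about $o$.

**Lemma 5.** *Suppose that a line has $T(t)=o(t)$. There are times $s_j\to\infty$ and sets $\mathcal A_j\subset\mathcal K$ with the following properties.*

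1. $\liminf_j\mathbb P_o(B_{s_j}\in\mathcal A_j)>0$.
2. *Take any $y_j\in\mathcal A_j$, and write $y_j=\gamma_jx_j$ with $\operatorname{dist}(o,x_j)\le1$. Along a subsequence, $\rho(\gamma_j)/\|\rho(\gamma_j)\|$ converges on $W$ to a rank one operator $w\otimes\xi$. Moreover $\xi\circ\varphi$ has no zero, and $f(y_j)\to[w]$.*

*Proof.* We have $T(t+1)-T(1)=\int_0^t\mathbb E_o[P_1\theta(B_s)]\,ds$. So there are $s_j\to\infty$ with $\mathbb E_o[P_1\theta(B_{s_j})]\le j^{-2}$. Put
$$\mathcal A_j=\{y\in\mathcal K:P_1\theta(y)\le1/j\}.$$
The first property follows from Markov's inequality and (F2).

Pass to a subsequence along which $x_j$ converges and $A_j=\rho(\gamma_j)/\|\rho(\gamma_j)\|\to A$. By equivariance, $P_1\theta_{A_j}(x_j)=P_1\theta(y_j)\to0$. The heat kernel is positive and continuous, so $\theta_{A_j}\to0$ on compact sets. By (3), $\theta_A=0$.

Thus $\log|A\varphi(e)|$ is both harmonic and plurisubharmonic, hence pluriharmonic. So $A\varphi$ has no zero, and $[A\varphi]$ pulls the Fubini–Study form back to zero. The map $[A\varphi]$ is therefore constant. Since $\varphi$ spans $W$, the operator $A$ has rank one.

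Write $A=w\otimes\xi$. Then $\xi\circ\varphi$ has no zero, and $f(y_j)=A_jf(x_j)\to[w]$. ∎

**Lemma 6.** *Let $W$ be strongly irreducible and proximal, and suppose that a line in $W$ omits a hyperplane. Then there is a smooth function $\Psi$ with $\frac12\Delta\Psi=\kappa$ such that $u-\Psi$ is bounded. In particular, $T$ is bounded.*

*Proof.* The set $Z\subset\mathbb P(W^*)$ of omitted hyperplanes is nonempty and invariant. It is closed by Hurwitz's theorem, because $\xi\circ\varphi\not\equiv0$ for $\xi\ne0$.

Choose a probability measure of full support on the countable group $\Gamma$, with weights decreasing fast enough to give a finite exponential moment. It has a stationary probability measure $\nu$ on the compact set $Z$.

We use Guivarc'h's regularity theorem [BQ, Theorem 14.1]. For a strongly irreducible proximal random walk with an exponential moment, it says that the stationary measure satisfies
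$$\sup_{|w|=1}\int|\xi(w)|^{-a}\,d\nu(\xi)<\infty\quad\text{for some }a>0,$$
where $\xi$ is normalized to have norm one. Hence
$$\log|w|-C\le\int\log|\xi(w)|\,d\nu(\xi)\le\log|w|\qquad(w\ne0).$$

Put $\Psi=\int\log\big(|\xi(\varphi(e))|/\|e\|\big)\,d\nu(\xi)$. Then $0\le u-\Psi\le C$. Since $\nu$ is carried by $Z$, we have $\frac12\Delta\Psi=\kappa$. Finally $\frac12\Delta(u-\Psi)=\theta$, so Lemma 1 gives $T\le C$. ∎

*Proof of Theorem B.* Condition 1 implies condition 2 by Proposition 4 and Lemma 5. Condition 2 implies condition 3 by Lemma 6. Condition 3 implies condition 1 by Theorem A. ∎

## 5. Proof of Theorem C

Project the line $\det E$ to an irreducible quotient $Q$ of $W$. Proposition 4 gives
$$d(E)\le\lambda_1(Q)\le\lambda_1(W)\le\lambda_1+\dots+\lambda_k.$$
So the projected line is extremal. A rank one representation has exponent zero, by reversibility. This proves the last assertion of the theorem.

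From now on $\dim Q>1$, and $\varphi,f,u,T$ refer to the projected line. The representation $Q$ is strongly irreducible, because the Zariski closure is connected. By Proposition 4 and Lemma 5, $Q$ is proximal and $f$ omits a hyperplane. In particular $f$ is holomorphic.

### Step 1. The map takes values in $Y$

We imitate the boundary uniqueness theorem for functions of bounded characteristic. Suppose that a homogeneous polynomial $R$ of degree $N$ vanishes on $Y$ but not on $f(\tilde X)$. Choose the base point $o$ with $R(\varphi(o))\ne0$. With $\Psi$ as in Lemma 6, put
$$\psi=\log\frac{|R(\varphi(e))|}{\|e\|^N}-N\Psi=\log\frac{|R(\varphi(e))|}{|\varphi(e)|_o^N}+O(1).$$
The first expression shows that $\psi$ is subharmonic. The second shows that it is bounded above. Thus $P_s\psi(o)\ge\psi(o)>-\infty$ for all $s$.

If $w\otimes\xi$ is a limit of normalized monodromy matrices, then $[w]\in Y$. To see this, apply the matrices to a point of $Y$ outside $\ker\xi$, and use that $Y$ is closed and invariant.

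By the second part of Lemma 5, which applies equally to subsequences, $f(\mathcal A_j)$ approaches $Y$ uniformly. Hence $\sup_{\mathcal A_j}\psi\to-\infty$. By the first part, $P_{s_j}\psi(o)\to-\infty$. This is a contradiction, so $f(\tilde X)\subset Y$.

### Step 2. Reduction to one factor

Normalized monodromy matrices are tensor products of operators on the $Q_i$. So the rank one limit of Lemma 5 is a tensor product of rank one limits. Thus every $\Gamma_i$ is proximal and every $f_i$ omits a hyperplane.

Fix $i$ and drop the index. Passing to a subgroup of finite index changes neither the limit set nor the assertions to be proved. We therefore replace $G$ by its identity component and assume $\Gamma\subset G$.

The limit set $\Lambda$ of $\Gamma$ is compact and invariant. It is contained in every nonempty closed invariant set $Z\subset\mathbb P(Q^*)$. Indeed, suppose $A_j\to w\otimes\xi$. Irreducibility provides $[\eta]\in Z$ with $\eta(w)\ne0$, and then $[\eta\circ A_j]\to[\xi]$.

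Apply this to the set of omitted hyperplanes, which is closed by Hurwitz's theorem. We obtain
$$f(\tilde X)\subset\Omega:=\{[v]\in Y:\xi(v)\ne0\text{ for all }[\xi]\in\Lambda\}.$$
The set $\Omega$ is open, because $\Lambda$ is compact.

### Step 3. The stabilizer of $\Lambda$ in $\mathbf G$ acts properly on $\Omega$

Let $C\subset\Omega$ be compact. There is $c>0$ with $|\xi(v)|\ge c|\xi||v|$ for $[\xi]\in\Lambda$ and $[v]\in C$. Suppose that $g$ preserves $\Lambda$ and $gC\cap C\ne\emptyset$. Scale $g$ so that $gv=v'$, where $v,v'$ are unit vectors over $C$. For $[\xi]\in\Lambda$,
$$c\,|\xi\circ g|\le|\xi(gv)|\le|\xi|.$$
Since $\Lambda$ spans $Q^*$, this bounds $\|g\|$. The same argument bounds $\|g^{-1}\|$, which proves properness.

### Step 4. A proper limit set gives (T)

Let $\mathfrak g$ be the Lie algebra of $G$. It is nonzero because $\Gamma$ is infinite. The complex subspaces $\mathfrak g+i\mathfrak g$ and $\mathfrak g\cap i\mathfrak g$ are $\Gamma$-invariant, so they are ideals of the simple algebra $\operatorname{Lie}\mathbf G$. Hence $G=\mathbf G$ or $G$ is a real form. In both cases $\mathfrak g$ is simple, and $G$ is noncompact by proximality.

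By real Zariski density, the Lie algebra of the closure of $\Gamma$ is an ideal of $\mathfrak g$. So $\Gamma$ is either discrete or dense in $G$.

Let $\mathcal F\supset\Lambda$ be the limit set of $G$. By proximality and the Cartan decomposition, the highest restricted weight space of $Q^*$ is a line, and $\mathcal F$ is its orbit. Thus $\mathcal F$ is a connected real flag manifold of $G$.

Suppose that $\Lambda\ne\mathcal F$. Then $\Gamma$ is not dense, so it is discrete. It is not a lattice, because lattices act minimally on real flag manifolds [M, Lemma 8.5]. The boundary of $\Lambda$ in $\mathcal F$ is nonempty, closed and invariant, so it equals $\Lambda$ by Step 2. Hence $\Lambda$ is nowhere dense. Together with Step 3, this gives (T).

### Step 5. A full limit set gives (H)

Suppose that $\Lambda=\mathcal F$. Then $G$ preserves the nonempty open set $\Omega$ and acts on it with compact stabilizers. Also, $\Omega$ lies in an affine chart $\{\xi\ne0\}$. So $\Omega\ne Y$, which excludes $G=\mathbf G$. Thus $G$ is a real form. Let $K$ be a maximal compact subgroup.

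We use two results of Wolf [W]. A real form has finitely many orbits on a complex flag variety. Each open orbit contains a $K$-orbit that is a complex submanifold.

Hence $\Omega$ contains an open $G$-orbit. Its complex $K$-orbit is compact and connected, and lies in an affine chart, so it is a point. The stabilizer of this point is compact and contains $K$, so it equals $K$.

The open orbit is therefore $G/K$ with an invariant complex structure. This means that $G$ is of Hermitian type and that the orbit is a Borel-embedded symmetric domain in its compact dual $Y$.

Now $\dim_{\mathbb R}Y=\dim G/K$. Every point of $\Omega$ therefore has a compact stabilizer of dimension at least $\dim K$, and such a stabilizer is conjugate to $K$. So every orbit in $\Omega$ is an open symmetric domain. The connected set $f(\tilde X)$ lies in one of them, which gives (H). ∎

## 6. Proofs of the corollaries

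### Corollary 1

The group $G$ maps onto the identity component $G_i^\circ$. If $\Gamma_i$ is discrete, the finite invariant measure on $G/\bar\Gamma$ pushes forward to one on $G_i^\circ/\Gamma_i$. This excludes (T), so (H) holds.

For $Sp_{2g}(\mathbb R)$, the representation $\Lambda^kV$ is a multiplicity-free sum of primitive pieces $\Lambda_0^jV$ with $j\le\min(k,2g-k)$. The trivial piece cannot occur in $W$, since $d(E)>0$. For $j>0$, the closed orbit is the Grassmannian of isotropic $j$-planes. It is the compact dual only for $j=g$.

Hence $k=g$, $W=\Lambda_0^gV$, and $f$ maps holomorphically to the definite Lagrangians. This is a polarized variation of weight one. ∎

### Corollary 2

We use the following facts from [EKMZ, §6]. The system with parameter $\mu=(\mu_1,\mu_2)$ is irreducible and underlies a real polarized variation with Hodge numbers $(1,1,1,1)$. Its monodromy $\Gamma_\mu\subset Sp_4(\mathbb R)$ contains a regular unipotent and a transvection. The monodromy $h_\mu$ at infinity has eigenvalues $e^{\pm2\pi i\mu_1},e^{\pm2\pi i\mu_2}$. The Hodge bundle $F^2$ has $d(F^2)=2(\mu_1+\mu_2)$.

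The identity component of the Zariski closure is reductive and contains a regular unipotent. So it is $Sp_4$ or $\operatorname{Sym}^3SL_2$, and the transvection excludes the latter. Thus $\Gamma_\mu$ is discrete or dense in $Sp_4(\mathbb R)$.

The Lagrangian $F^2=V^{3,0}\oplus V^{2,1}$ has signature $(1,1)$, so it is not definite. By Corollary 1, equality forces $\Gamma_\mu$ to be discrete.

We finish with Zassenhaus's commutator argument. Fix $\mu$ in the open triangle. The monodromy matrices can be chosen to depend continuously on nearby parameters. By Burnside's theorem, there are finitely many words $w_i$ whose adjoint actions span $\operatorname{End}(\mathfrak{sp}_4)$ at $\mu$, and hence at all nearby parameters.

Let $g\ne1$ be close to $1$. The vectors $\operatorname{Ad}(w_i)\log g$ span $\mathfrak{sp}_4$, so they do not all commute with $\log g$. Some commutator $[g,w_igw_i^{-1}]$ is therefore nontrivial, and its distance from $1$ is $O(\|g-1\|^2)$. Iteration gives nontrivial elements tending to $1$. So there is $\eta>0$ such that no discrete $\Gamma_{\mu'}$ with $\mu'$ near $\mu$ contains an element with $0<\|g-1\|<\eta$.

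The matrix $h_\mu$ has distinct eigenvalues of modulus one. Choose $M\ge1$ with $\|h_\mu^M-1\|<\eta$. If $\mu'$ is close enough to $\mu$ and $\Gamma_{\mu'}$ is discrete, then $h_{\mu'}^M=1$. Hence $\mu'\in\frac1M\mathbb Z^2$, which proves both assertions. ∎

### Corollary 3

For infinitely many odd $r=2a+1\ge5$, Fuchs, Meiri and Sarnak [FMS] constructed thin integral hypergeometric groups that are Zariski dense in $O(r-1,1)$. The Lyapunov spectrum of such a system is $(\lambda,0,\dots,0,-\lambda)$. So the left side of (1) equals $\lambda$ for $0<k<r$.

Let $2\le k\le r-2$. Since $r$ is odd, $\Lambda^kV$ is strongly irreducible, so $W=\Lambda^kV$. Its highest restricted weight space has dimension $\binom{r-2}{k-1}>1$, so it is not proximal. By Theorem B, (1) is strict.

For $k=1$, we use that a hypergeometric system carries a polarized variation of Hodge structure [EKMZ, §6.2]. Its Hodge numbers have no gaps, by irreducibility. They are symmetric, because the system is real and the variation is unique up to shift. The signature $(r-1,1)$ then forces them to be $(a,1,a)$.

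Let $F$ be the top Hodge bundle, of rank $a\ge2$. The associated parabolic Higgs bundle is stable of degree zero [S]. So every nonzero quotient of $F$ has positive degree. Let $L$ be a line subbundle.

* If $L\subset F$, then $d(L)<d(F)\le\lambda$.
* Otherwise, apply (1) to the saturation of $L\oplus F$. This gives $d(L)\le\lambda-d(F)<\lambda$.

Finally, a subbundle of rank $r-1$ has the same parabolic degree as its orthogonal line. So (1) is strict in that case too. ∎
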